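\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbb{I}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Competition versus Monopoly in Combinatorial Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $r$ sellers who own disjoint sets of items and post prices to a buyer whose combinatorial valuation is drawn from an arbitrary prior. Babaioff, Nisan and Paes Leme asked how efficient the mixed equilibria of such markets are. Even a lone seller can push welfare down to the monopoly revenue, so we ask how much more can be lost through competition, and we determine the answer for each standard class of substitutes.

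For submodular buyers, every mixed or correlated equilibrium has welfare at least an $\Omega(1/\log r)$ fraction of the monopoly revenue, whatever the prior and the ownership structure. This is tight: there are markets in which every mixed equilibrium loses this factor. For coarse correlated equilibria the loss is $\Theta(r)$, exponentially larger, so the guarantee has no smoothness proof. For gross substitutes the worst-case fraction is exactly $1-1/e$, even with private costs, and for XOS buyers the loss is linear in the number of items. We also extend the logarithmic guarantee to monopolists who sell bundles and lotteries, and find the Price of Anarchy under uncertainty up to lower order terms.
\end{abstract}

\section{Introduction}

The catalog of a large retail platform is divided among many vendors. Each vendor lists several products, prices them by software, and knows its customers only statistically. The products interact, since two of them may serve the same need in whole or in part. The platform could price the whole catalog as a monopolist, or it could let the vendors compete. Economists since Cournot have expected competition to serve society well when the products are substitutes. We ask how much of this expectation survives when nothing is assumed about the distribution of demand.

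We work in the \emph{pricing game} of Babaioff, Nisan and Paes Leme \cite{BNP}, in which sellers post item prices and a buyer takes a utility maximizing bundle. They proved that all pure equilibria are efficient when the valuation is submodular, provided that it is publicly known and that each seller owns one item. Real markets satisfy neither condition. Their two open problems were to bound the Price of Anarchy of mixed equilibria when the valuation is uncertain, and to understand the equilibria when sellers own several items.

We drop both conditions at once. Some loss is then unavoidable, because a single seller may choose to serve only the richest buyers, and welfare can fall to the \emph{monopoly revenue} $\Pi$, the most that an owner of all the items can earn with item prices. This loss is well understood. The question is whether competition adds to it. If the equilibrium welfare $W$ is always comparable to $\Pi$, then every revenue guarantee for a single seller becomes a welfare guarantee for the market.

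\medskip\noindent\textbf{Our results.}
We determine the worst case of $\Pi/W$ over all priors and all ways of dividing $n$ items among $r$ sellers.

\begin{center}
\begin{tabular}{lcc}
\hline
buyer valuations & mixed Nash, correlated & coarse correlated\\
\hline
gross substitutes & $e/(e-1)$ & $e/(e-1)$\\
submodular & $\Theta(\log r)$ & $\Theta(r)$\\
XOS, subadditive & $\Theta(n)$ & $\Theta(n)$\\
\hline
\end{tabular}
\end{center}

Our main result is the middle row. For submodular buyers, every mixed Nash or correlated equilibrium satisfies
\[
W\ \ge\ \frac{\Pi}{13+2\ln r}
\]
(Theorem~\ref{thm:main}). The bound does not depend on the number of items, on the range of the values, or on how they are correlated. The logarithm is necessary even for the best equilibrium. We construct markets with coverage valuations in which \emph{every} mixed Nash equilibrium has welfare $O(\Pi/\log r)$ (Theorem~\ref{thm:lower}). So breaking up a monopoly on substitute goods can destroy all but a vanishing fraction of the welfare.

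The obstacle is an effect that we call \emph{blocking}. Suppose a seller tries the monopolist's prices. One of its cheap items may make an unsold item of a rival attractive, and that item may then displace the seller's expensive one. Submodularity does not prevent this. Our proof shows that equilibrium limits it: all the items that could block anyone are together worth only $O(\log r)\cdot W$, since otherwise their owners would profit from a uniform discount on their current prices.

That discount depends on the prices a seller is currently using, and the dependence is essential. Coarse correlated equilibria only protect against fixed deviations, and they can lose a factor of $\Theta(r)$ (Theorems~\ref{thm:cce-upper} and~\ref{thm:cce-lower}). Correlated equilibria model pricing algorithms with no swap regret, and coarse ones model algorithms with no external regret. The two guarantees therefore differ exponentially, and no smoothness argument can prove our main theorem.

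Gross substitutes valuations rule out blocking. For them every coarse correlated equilibrium has $W\ge(1-1/e)\Pi$, and we find the least buyer surplus compatible with each level of seller revenue (Theorem~\ref{thm:gs}). This covers unit-demand buyers with any distribution of values, and hence discrete choice models with quasi-linear utility and multi-product firms.

\medskip\noindent\textbf{Extensions.}
\begin{itemize}
\item \emph{private costs}: the $1-1/e$ guarantee for gross substitutes holds when sellers have independent private costs, against a monopolist who knows all the costs.
\item \emph{bundles and lotteries}: for submodular buyers, equilibrium welfare is an $\Omega(1/\log n)$ fraction of the revenue of any buy-many mechanism. With independent items, the same holds for the optimal mechanism.
\item \emph{Price of Anarchy}: for submodular buyers whose value for all the items lies in $[1,H]$, the Price of Anarchy and the Price of Stability are $(1+o(1))\ln(nH)$.
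\item \emph{beyond submodularity}: for XOS buyers the loss is $\Theta(n)$, and it can be $\Omega(n/\log n)$ in every mixed equilibrium.
\end{itemize}

\medskip\noindent\textbf{Conclusions and Open Problems.}
These results answer the first problem of \cite{BNP}. For the second they settle existence and efficiency, though they do not describe the set of equilibria. They also show that gross substitutes and submodularity, which give the same pure equilibrium outcomes in the basic game, behave quite differently in general markets. We leave open the leading constant in Theorem~\ref{thm:main}, the logarithmic gap for the best equilibrium with XOS buyers, and markets in which many buyers share a limited supply.

\medskip\noindent\textbf{Related Work.}
The closest results are for restricted versions of the game. Lev, Oren, Boutilier and Rosenschein \cite{LOBR} allow several items per seller with a known submodular valuation. They show that pure equilibria may not exist, bound their Price of Anarchy logarithmically when they do, and leave mixed equilibria open. Babaioff, Paes Leme and Sivan \cite{BPS} bound the welfare of best response dynamics for identical goods, and observe that splitting a monopolist can hurt when goods differ. Borodin and Rakheja \cite{BR} and Caragiannis et al.\ \cite{Car} study pure equilibria with several buyers and one product per seller. Bertrand networks \cite{BLN} are a special case of our model, and their equilibria are PPAD-complete to approximate \cite{HS}. Competition between sellers with richer mechanisms is studied in \cite{BCL,BGLS}.

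Babaioff, Blumrosen and Nisan \cite{BBN16,BBN17} compare equilibria with the monopolist's revenue for complementary goods, and we borrow that benchmark from them. Worst-case surplus bounds for monopoly and Cournot markets appear in \cite{CS,KS}. Feldman, Lucier and Nisan \cite{FLN} separate correlated from coarse correlated equilibria by a constant factor in first price auctions. See Hartline \cite{Har} for the role of swap regret in algorithmic pricing.

We use several known tools. Scaling a price vector to turn buyer utility into revenue (Lemma~\ref{lem:scale}), and approximating a buy-many mechanism by item prices (Lemma~\ref{lem:buymany}), come from Briest et al.\ \cite{BCKW} and Chawla, Teng and Tzamos \cite{CTT}. Uniform price deviations are in the spirit of Balcan, Blum and Mansour \cite{BBM}. Chawla et al.\ \cite{CCD} study the related question of how a single seller's revenue changes when items become unavailable. Our gross substitutes bound is a smoothness argument in the style of \cite{Rou,ST}.

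\section{Preliminaries}

A set $N$ of $n$ items is partitioned into $N_1,\dots,N_r$, where seller $k$ owns $N_k$. The buyer has a monotone valuation $v:2^N\to\R_+$ with $v(\emptyset)=0$, drawn from a known prior with $\OPT:=\E[v(N)]<\infty$. Seller $k$ posts prices $p_k\in[0,\infty]^{N_k}$ without seeing $v$, where an infinite price withholds the item. Production is free until Section~\ref{sec:costs}. Write $p(S)=\sum_{j\in S}p_j$ and
\[
U_v(p)=\max_{S\subseteq N}\ v(S)-p(S).
\]
The maximizers form the demand correspondence $D(v;p)$. The buyer takes $X_v(p)\in D(v;p)$ according to a measurable \emph{decision map}, which is \emph{maximal} if no demanded set strictly contains $X_v(p)$. Our upper bounds hold for every decision map. Seller $k$ earns $u_k(p)=p(X_v(p)\cap N_k)$. We drop the subscript $v$ when it is clear.

Let $p$ be a random price vector, independent of $v$. It is a \emph{correlated equilibrium} if $\E\,u_k(\phi(p_k),p_{-k})\le\E\,u_k(p)$ for every seller $k$ and every measurable map $\phi$. It is a \emph{coarse correlated equilibrium} if this holds for constant maps. A \emph{mixed Nash equilibrium} is a correlated equilibrium in which $p_1,\dots,p_r$ are independent. The revenue, the buyer surplus and the welfare are
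\[
R_k=\E\,u_k(p),\qquad R=\sum_kR_k,\qquad \CS=\E\,U(p),\qquad W=\E\,v(X(p))=R+\CS .
\]
For a fixed price vector $q$, let $S^*=S^*(v,q)$ be a most expensive set in $D(v;q)$. The \emph{monopoly revenue} is $\Pi=\sup_q\E\,q(S^*)$. The buyer can still take $S^*$ after a discount, so
\begin{equation}\label{eq:discount}
U(\alpha q)-U(q)\ \ge\ (1-\alpha)\,q(S^*)\qquad\text{for }0<\alpha\le1 .
\end{equation}

Write $v(C\mid S)=v(C\cup S)-v(S)$. We use four classes of valuations, each contained in the one before it.
\begin{itemize}
\item \emph{subadditive}: $v(S\cup T)\le v(S)+v(T)$.
\item \emph{XOS}: $v$ is a maximum of nonnegative additive functions.
\item \emph{submodular}: $v(C\mid S)$ is nonincreasing in $S$. It is then subadditive in $C$.
\item \emph{gross substitutes}: if $S$ is demanded and some prices rise, then some newly demanded set contains all the items of $S$ whose prices did not change.
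\end{itemize}
We call a game submodular if all valuations in the prior are, and similarly for the other classes.

In examples we give buyer types nonnegative \emph{weights} in place of probabilities. Normalizing the weights scales all revenues and welfares by the same factor. We will often use the following bound, which follows by considering the smallest $j$ in the sum:
\begin{equation}\label{eq:geo}
y\cdot\sum_{j\ge1:\ y\le c2^j}2^{-j}\ \le\ 2c\qquad\text{for all }y\ge0,\ c>0 .
\end{equation}

\section{Examples, Existence and the Monopoly Benchmark}

The first example explains why we measure welfare against $\Pi$. Any prior can be perturbed so that a single seller generates only $2\Pi$.

\begin{example}[Monopoly]\label{ex:monopoly}
Take any prior with values at most $M$ and monopoly revenue $\Pi>0$, and give all the items to one seller. Add a type of weight $2\Pi/Z$ that values every nonempty set at $Z>2M$, and let the decision map be maximal. If the lowest price is at most $M$, the seller earns less than $2\Pi$. So the seller prefers to make the lowest price $Z$ and serve only the new type. The welfare is $2\Pi$, although the new type has vanishing weight as $Z\to\infty$.
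\end{example}

\begin{example}[Complements]
Suppose two sellers own one item each, and the buyer values the pair at $1$ and anything less at $0$. As noted in \cite{BNP}, it is an equilibrium for both to ask for more than $1$. Then $W=0$ and $\Pi=1$, so some notion of substitutes is needed.
\end{example}

Pure equilibria need not exist in our setting \cite{BNP,LOBR}, but mixed ones do. The proof applies standard results on discontinuous games and is in the appendix.

\begin{theorem}\label{thm:exist}
There is a maximal decision map under which every game with a prior on uniformly bounded valuations has a mixed Nash equilibrium.
\end{theorem}

The following identity connects the buyer's utility to a seller's revenue.

\begin{lemma}[\cite{BCKW,CTT}]\label{lem:scale}
For any $v$, seller $k$, prices $q_k$ and $p_{-k}$, and $0<\alpha\le\beta$,
\[
U(\alpha q_k,p_{-k})-U(\beta q_k,p_{-k})=\int_\alpha^\beta u_k(\gamma q_k,p_{-k})\,\frac{d\gamma}{\gamma}.
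\]
\end{lemma}

\begin{proof}
The function $\gamma\mapsto U(\gamma q_k,p_{-k})$ is a maximum of finitely many affine functions. Except at finitely many points, its derivative is $-q(X\cap N_k)=-u_k(\gamma q_k,p_{-k})/\gamma$, where $X$ is the purchased set.
\end{proof}

\section{Welfare of Equilibria}

\subsection{Submodular valuations: a logarithmic guarantee}\label{sec:main}

We first show that, in equilibrium, a discount by all the sellers together would not help the buyer much.

\begin{lemma}\label{lem:discount}
In a submodular game, every correlated equilibrium $p$ satisfies
\[
\E\,U(\alpha p)\le W+R\ln(1/\alpha)\qquad\text{for }0<\alpha\le1 .
\]
\end{lemma}

\begin{proof}
Fix $v$ and $p$. Let $S=X(p)$, let $C\in D(v;\alpha p)$, and put $C_k=C\cap N_k$. Let $\Delta_k=U(\alpha p_k,p_{-k})-U(p)$ be the buyer's gain when only seller $k$ discounts. At those prices $S\cup C_k$ costs at most $p(S)+\alpha p(C_k)$, so $\Delta_k\ge v(C_k\mid S)-\alpha p(C_k)$. By submodularity,
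\[
\sum_k\Delta_k\ \ge\ v(C\mid S)-\alpha p(C)\ \ge\ U(\alpha p)-v(S).
\]
The map $p_k\mapsto\gamma p_k$ is not a profitable deviation for any $\gamma$. Lemma~\ref{lem:scale} therefore gives $\E\,\Delta_k\le R_k\ln(1/\alpha)$, and we sum over $k$.
\end{proof}

Call a set $B$ \emph{affordable} for $(v,p)$ if $p(B)\le v(B)$. Affordable sets need not be purchased, but the next lemma shows that they cannot hide much value.

\begin{lemma}\label{lem:afford}
Let $p$ be a correlated equilibrium of a submodular game, and let $T=T(v,p)$ be a union of at most $h\ge1$ affordable sets. Then $\E\,v(T)\le3W+R\ln(4h)$.
\end{lemma}

\begin{proof}
An affordable set $B$ has $p(B)/2\le v(B)-p(B)/2\le U(p/2)$. Hence $p(T)\le2h\,U(p/2)$, and
\[
v(T)\ \le\ U(p/h)+p(T)/h\ \le\ U(p/h)+2U(p/2).
\]
Apply Lemma~\ref{lem:discount} with $\alpha=1/h$ and with $\alpha=1/2$.
\end{proof}

When sellers deviate one at a time, the buyer completes each deviator's items with a different set of rival items. The next lemma combines such deviations, once the buyer is given a set $T$ that contains all those rival items.

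\begin{lemma}\label{lem:glue}
Let $v$ be submodular, $T\subseteq N$, $w=v(\cdot\mid T)$, and let $d$ be a price vector. Suppose that sets $A_k\subseteq N_k$ satisfy $v(C\mid A_k\cup T)\le d(C)$ for all $k$ and all $C\subseteq N_k$. Then
\[
U_w(d)-U_w(2d)\ \le\ 2\sum_kd(A_k).
\]
\end{lemma}

\begin{proof}
Let $A=\bigcup_kA_k$. For every $C\subseteq N$,
\[
w(C)-w(A)\ \le\ v(C\mid A\cup T)\ \le\ \sum_kv(C\cap N_k\mid A_k\cup T)\ \le\ d(C).
\]
So $U_w(d)\le w(A)$. Also $w(A)\le U_w(2d)+2d(A)$.
\end{proof}

\begin{theorem}\label{thm:main}
In a submodular game, every correlated equilibrium satisfies
\[
\Pi\ \le\ (13+2\ln r)\,W .
\]
More generally, for every price vector $q$ and integer $t\ge1$,
\begin{equation}\label{eq:main}
\E\big[U(q/2^t)-U(q)\big]\ \le\ 3W+\big(2t+\ln(4rt)\big)R .
\end{equation}
\end{theorem}

\begin{proof}
Let $d^i=q/2^i$ for $i=0,\dots,t$, and fix $v$ and $p$. For $1\le i\le t$, suppose that seller $k$ alone deviates to $d^i_k$. The buyer then takes a set $A^i_k\subseteq N_k$ from seller $k$ and a set $B^i_k$ from the others. Since she does not want to drop $B^i_k$,
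\[
p(B^i_k)\le v(B^i_k\mid A^i_k)\le v(B^i_k).
\]
So $T=\bigcup_{i,k}B^i_k$ is a union of at most $rt$ affordable sets. Since she does not want to add any $C\subseteq N_k$,
\[
v(C\mid A^i_k\cup T)\le v(C\mid A^i_k\cup B^i_k)\le d^i(C).
\]
Let $w=v(\cdot\mid T)$. Lemma~\ref{lem:glue} applies for each $i$ and gives
\[
U_w(d^i)-U_w(d^{i-1})\ \le\ 2\sum_ku_k(d^i_k,p_{-k}).
\]
The same function $w$ appears for all $i$, so these inequalities telescope. Because $v-v(T)\le w\le v$, we have $U_w(d^t)\ge U_v(d^t)-v(T)$ and $U_w(q)\le U_v(q)$. Therefore
\[
U_v(q/2^t)-U_v(q)\ \le\ v(T)+2\sum_{i=1}^t\sum_ku_k(d^i_k,p_{-k}).
\]
Now take expectations. The deviations $d^i_k$ are not profitable, so the last term contributes at most $2tR$. Lemma~\ref{lem:afford} bounds $\E\,v(T)$, and \eqref{eq:main} follows.

Taking $t=1$ and using \eqref{eq:discount} gives $\Pi/2\le3W+(2+\ln4r)R$. Since $R\le W$ and $10+2\ln4<13$, the first claim follows.
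\end{proof}

The proof uses only two kinds of deviation: fixed price vectors, and uniform discounts on a seller's current prices. It also goes through when each seller may post any monotone subadditive price function on its bundles. Indeed, the equilibrium prices enter only through scaling and through the inequality $p(B\cup B')\le p(B)+p(B')$.

\subsection{Submodular valuations: markets where every equilibrium is bad}

\begin{theorem}\label{thm:lower}
For every integer $L\ge3$ there is a game with $r=2^L+2$ sellers, at most $r(L+1)$ items and a finite prior on weighted coverage valuations, such that under every maximal decision map a pure Nash equilibrium exists and every mixed Nash equilibrium has $W\le60\,\Pi/L$.
\end{theorem}

The market has $s=2^L$ \emph{vendors}, a \emph{blocker} and a \emph{spoiler}. Each vendor could earn $L$ by price discrimination, but a vendor who tries this alone is blocked. The spoiler prevents vendors from trying it together.

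Vendor $k\in[s]$ owns items $a_{k,1},\dots,a_{k,L}$, the blocker owns $b_1,\dots,b_s$, and the spoiler owns one item $g$. In the cube $\{0,1\}^s$, let every item of vendor $k$ cover the half $\{\sigma_k=1\}$, and let $b_k$ cover the half $\{\sigma_k=0\}$. Let $f(X)$ be $8$ times the fraction of the cube covered by $X$. One half is worth $4$ and two halves with different indices are worth $6$, while $b_k$ and an item of vendor $k$ are together worth $8$. Let $e_j(X)$ be the number of indices $k$ for which $X$ contains $a_{k,j}$, $b_k$ or $g$. Put
\[
P=16s,\qquad Y=10s^3,\qquad Z=2Y,\qquad\delta=1/(3L).
\]
The prior has the following types, all of them weighted coverage functions.

\begin{center}
\begin{tabular}{lll}
\hline
type & value of $X$ & weight\\
\hline
main type $j\in[L]$ & $P\cdot\one\{X\text{ contains some }b_k\}+2^j\big(f(X)+e_j(X)\big)$ & $2^{-j}$\\
A & $P\cdot|\{k:b_k\in X\}|$ & $1/s$\\
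B & $Z\cdot|\{k:X\text{ contains an item of vendor }k\}|$ & $20/Z$\\
C & $\delta\cdot\one\{g\in X\}$ & $4s/\delta$\\
D & $Y\cdot\one\{g\in X\}$ & $(4s-1+1/L)/Y$\\
E & $Y\cdot\one\{X\text{ contains }g\text{ or an item of some vendor}\}$ & $1/Y$\\
\hline
\end{tabular}
\end{center}

For main type $j$, all the items of one vendor together have marginal value at most $5\cdot2^j\le5s$. The same bound holds for $b_k$ when another blocker item is present. The marginal value of $g$ is at most $s2^j\le s^2$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
A monopolist can price each $a_{k,j}$ at $2^j$ and withhold everything else. Main type $j$ then buys $a_{k,j}$ for every $k$, so $\Pi\ge sL$. Now fix a mixed Nash equilibrium. Almost every price vector used by a seller is a best response.

\emph{Step 1: the blocker prices every item at $P$.} Doing so earns at least $P$ from each main type, by maximality, and sells all $s$ items to type A. Consider other prices $y_1,\dots,y_s$. Main type $j$ either buys at most one item $b_k$, at a price of at most $P+5\cdot2^j$, or buys several, each at a price of at most $5\cdot2^j$. By \eqref{eq:geo}, the revenue from the main types rises by at most $10$ for each $k$ with $y_k>P$ or $y_k\le5s$, and by nothing for other $k$. The revenue from type A falls by at least $11$ for each such $k$, and falls strictly for every other $k$ with $y_k\ne P$. So pricing at $P$ is strictly dominant.

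\emph{Step 2: each vendor is low or high.} Let $y$ be the lowest price of vendor $k$. Call the vendor \emph{low} if $y\le5s$ and \emph{high} if $y=Z$. A high vendor earns exactly $20$, all from type B. If $y>5s$, no main type buys from the vendor. It then earns at most $11$ if $y\le Y$, less than $20$ if $Y<y<Z$, and nothing if $y>Z$. So every vendor is almost surely low or high.

A low vendor earns at most $5s(20/Z+1/Y)\le1$ from types B and E, and at most $5L$ from the main types. In the following two cases, it earns at most $11$ from the main types. Suppose main type $j$ buys a nonempty set $A$ from it, which requires $y\le5\cdot2^j$.
\begin{itemize}
\item[(a)] The price of $g$ is at most $\delta$. The buyer loses no value by replacing $A$ with the vendor's cheapest item and adding $g$. So she pays at most $y+\delta$ for $A$.
\item[(b)] The price of $g$ exceeds $s^2$ and all other vendors are high. The buyer takes $A$ and exactly one item $b_l$. If $l\ne k$, her value is at most $P+8\cdot2^j$. Exchanging $b_l$ for $b_k$ raises it to $P+9\cdot2^j$ at the same price, so $l=k$. Given $b_k$, the vendor's items are perfect substitutes, so she pays at most $y$ for $A$.
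\end{itemize}
In both cases \eqref{eq:geo} gives the bound of $11$.

\emph{Step 3: the spoiler's price.} Let $\lambda$ be the probability that some vendor is low, and consider a price $z$ for $g$. The price $z=\delta$ earns at least $4s$, and any $z\le\delta$ earns at most $4s+2\delta$. A price in $(\delta,s^2]$ earns at most $2s$ from the main types, by \eqref{eq:geo}, and at most $1$ from types D and E, so it is not a best response. At a price in $(s^2,Y]$, type D buys $g$, type E buys $g$ exactly when no vendor is low, and no other type buys it. The best such price is $Y$, which earns
\[
4s+1/L-\lambda .
\]
Prices above $Y$ earn nothing. Thus almost surely $z\le\delta$ or $z=Y$.

\emph{Step 4: unraveling.} Suppose $\lambda>1/L$. Then $z\le\delta$ almost surely, so case (a) applies. A low vendor earns at most $12<20$, so $\lambda=0$, a contradiction. Hence $\lambda\le1/L$. For any vendor, (a) or (b) then holds with probability at least $1-1/L$, so being low earns at most $1+11+5L\cdot(1/L)<20$. Hence $\lambda=0$. Since $2\delta<1/L$, the spoiler's price is $Y$.

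The same estimates show that it is a pure Nash equilibrium for the vendors to price every item at $Z$, the blocker at $P$ and the spoiler at $Y$. In every equilibrium, each main type buys one blocker item and nothing else. The main types contribute at most $P+5L$ to the welfare, type A contributes $P$, type B contributes $20s$, type C nothing, and types D and E contribute $4s+1/L$. So $W\le56s+5L+1\le60s\le60\,\Pi/L$.
\end{proof}

\subsection{Submodular valuations: coarse correlated equilibria}

Without the discount deviations of Lemma~\ref{lem:discount}, we obtain a weaker guarantee. It is still constant when there are few sellers or when each seller owns few items.

\begin{theorem}\label{thm:cce-upper}
In a submodular game in which each seller owns at most $m$ items, every coarse correlated equilibrium satisfies $\Pi\le\min\{8r,\ 2m+2\}\cdot W$.
\end{theorem}

\begin{proof}
Fix $q$. For the first bound, let $U^k(d)=\max_{A\subseteq N_k}v(A)-d(A)$. Subadditivity gives $U^k(d)\le U(d_k,p_{-k})\le U^k(d)+U(p)$. So by Lemma~\ref{lem:scale},
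\[
\E\big[U^k(q/4)-U^k(q/2)\big]\le\CS+R_k\ln2 .
\]
Let $A_k$ attain $U^k(q/2)$. The expression in brackets is at least $q(A_k)/4$, so $\E\sum_kq(A_k)\le4rW$. Lemma~\ref{lem:glue}, with $T=\emptyset$ and $d=q/2$, together with \eqref{eq:discount} gives $\sum_kq(A_k)\ge q(S^*)/2$. Hence $\Pi\le8rW$.

For the second bound, let $S=X(p)$, $S_k=S\cap N_k$ and $\delta_k=v(S_k\mid S\setminus S_k)-p(S_k)\ge0$. Submodularity gives $\sum_k\delta_k\le U(p)$. Suppose seller $k$ offers only item $j$, at price $q_j/2$. Without $j$ the buyer gets at most $U(p)$. With $(S\setminus S_k)\cup\{j\}$ she gets at least $U(p)-\delta_k+v(j\mid S)-q_j/2$. So $j$ is sold whenever
\[
v(j\mid S)>q_j/2+\delta_k .
\]
Let $F$ be the set of items in $S^*$ that fail this condition. None of the deviations is profitable, so $\E\,q(S^*\setminus F)\le2mR$. Since $F$ is part of a demanded set,
\[
q(F)\le v(F)\le v(S)+\sum_{j\in F}v(j\mid S)\le v(S)+q(F)/2+m\,U(p).
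\]
Thus $\E\,q(F)\le2W+2m\,\CS$, and adding the two bounds completes the proof.
\end{proof}

The linear dependence on $r$ is real. In the next construction the sellers coordinate on a random \emph{color}. A seller who deviates without knowing the color is almost always blocked by a partner.

\begin{theorem}\label{thm:cce-lower}
For every even $r\ge4$ there is a submodular game with $r$ sellers and $O(r^3)$ items that has a coarse correlated equilibrium with $W\le66\,\Pi/r$.
\end{theorem}

\begin{proof}
Let $r=2s$ and $L=16s$. The sellers form $s$ pairs of partners. In the cube $\{0,1\}^s$, the two sellers of pair $k$ have the complementary \emph{regions} $\{\sigma_k=0\}$ and $\{\sigma_k=1\}$. Each seller owns one item for each \emph{scale} $i\in\{0,\dots,L\}$ and each \emph{color} in $[L]$.

For $j\in[L]$, a set $X$ and a point $\sigma$, consider the items of $X$ whose owner's region contains $\sigma$. Let the \emph{level} $\varphi_j(X,\sigma)$ be $2$ if one of these items has scale $j$. Otherwise let it be their number of distinct colors, capped at $2$. This is a truncated coverage function of $X$, so it is submodular. Type $j$ has weight $2^{-j}$ and valuation
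\[
v_j(X)=2^j\Big(16\,\E_\sigma\,\varphi_j(X,\sigma)+|\{k:X\text{ contains a scale $j$ item of pair }k\}|\Big),
\]
where $\sigma$ is uniform. A monopolist can offer one item of each scale $j\ge1$ from each pair, at price $2^j$. Type $j$ is willing to buy all $s$ offered items of scale $j$, so $\Pi\ge sL$.

\emph{The equilibrium.} Draw a color $\theta$ and a pair $\kappa$ uniformly and independently. Every seller offers only its items of color $\theta$. Scale $0$ is free. Scale $i\ge1$ costs $\frac74\cdot2^i$ from the sellers of pair $\kappa$, and $2\cdot2^i$ from all others.

Fix a type $j$, and measure values and prices in units of $2^j$. We may assume that the buyer takes all free items, as this changes no payment. They give level at least $1$ everywhere, even if one seller deviates, because $s\ge2$. The only other items she buys from non-deviating sellers then have scale $j$.

Suppose nobody deviates. Buying the two scale $j$ items of pair $\kappa$ gives utility $33-\frac72=29.5$. Buying another full pair gives $29$. Once a full pair is bought, a further item adds at most $1$ and costs more. Buying $h$ items from distinct pairs gives at most $32-16\cdot2^{-h}-h+\frac14<28$. So she buys pair $\kappa$. Hence $W=33L\le66\,\Pi/r$, and each seller earns $\frac74L/s=28$.

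\emph{Deviations.} Suppose a seller deviates to fixed prices. Let $a$ be its cheapest item, with price $y$ in absolute units and color $\theta_0$. Given the free items, all its items together have marginal value at most $9\cdot2^j$. So type $j$ pays it at most $9\cdot2^j$, and pays nothing if $y>9\cdot2^j$.

We claim that if $\theta\ne\theta_0$, then type $j$ pays it at most $y$. Suppose she pays it $x>y$, and let $B$ be the set of scale $j$ items that she buys from others. Item $a$ raises the deviator's region to level $2$, and the partner's scale $j$ item does the same for the rest of the cube. If $B$ contains the partner's item, she can therefore replace her purchase from the deviator by $a$ at no loss, a contradiction. Otherwise, consider her utility before paying $x$, in units of $2^j$.
\begin{itemize}
\item If $B$ contains a full pair and meets $h\ge1$ pairs, it is at most $33+h-\frac74(h+1)\le30.5$.
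\item If $B$ consists of $h\ge0$ items from distinct pairs, they cover a $1-2^{-h}$ fraction of the partner's region. So it is at most $33-8\cdot2^{-h}+h-\frac74h\le30$.
\end{itemize}
Buying $a$, the partner's scale $j$ item and the free items gives utility at least $31$ before paying $y$. This is strictly better, which proves the claim.

By the claim and \eqref{eq:geo}, the deviator earns at most $18$ when $\theta\ne\theta_0$. It earns at most $9L$ when $\theta=\theta_0$, which has probability $1/L$. The total is at most $27<28$.
\end{proof}

\subsection{Gross substitutes valuations: a constant guarantee}

Write $\wedge$ and $\vee$ for the coordinatewise minimum and maximum. Ausubel and Milgrom \cite{AM} proved that a gross substitutes valuation has a submodular indirect utility:
\begin{equation}\label{eq:am}
U(x\wedge y)+U(x\vee y)\le U(x)+U(y)\qquad\text{for all price vectors }x,y.
\end{equation}
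This includes infinite prices, since they can be truncated above $v(N)$.

\begin{lemma}\label{lem:gs}
If $v$ is gross substitutes, then for all price vectors $p$ and $d\le q$,
\[
\sum_k\big[U(d_k,p_{-k})-U(q_k,p_{-k})\big]\ \ge\ U(d)-U(q)-U(p).
\]
\end{lemma}

\begin{proof}
Let $z^k$ agree with $p\wedge d$ on $N_1\cup\dots\cup N_k$ and with $p\wedge q$ elsewhere. For $x=(d_k,p_{-k})$ we have $x\wedge z^{k-1}=z^k$ and $x\vee z^{k-1}\le(q_k,p_{-k})$. Since $U$ is nonincreasing, \eqref{eq:am} gives
\[
U(z^k)-U(z^{k-1})\le U(d_k,p_{-k})-U(q_k,p_{-k}).
\]
The left sides sum to $U(p\wedge d)-U(p\wedge q)$. Finally, $U(p\wedge d)\ge U(d)$, and $U(p\wedge q)\le U(p)+U(q)$ by \eqref{eq:am}.
\end{proof}

\begin{theorem}\label{thm:gs}
In a gross substitutes game, every coarse correlated equilibrium satisfies
\begin{equation}\label{eq:gs}
\CS+R\ln(1/\alpha)\ \ge\ (1-\alpha)\Pi\qquad\text{for all }0<\alpha\le1 .
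\end{equation}
In particular $W\ge(1-1/e)\Pi$, and $\CS\ge\Pi-R-R\ln(\Pi/R)$ whenever $R>0$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:gs} with $d=\alpha q$ and take expectations. By Lemma~\ref{lem:scale}, the left side is at most $R\ln(1/\alpha)$. By \eqref{eq:discount}, the right side is at least $(1-\alpha)\E\,q(S^*)-\CS$. This proves \eqref{eq:gs}. Now take $\alpha=1/e$, or $\alpha=R/\Pi$, noting that $R\le\Pi$.
\end{proof}

Both bounds are attained by a pure equilibrium.

\begin{example}
Fix $\rho\in(0,1]$. Three sellers own one item each. A unit-demand buyer with a maximal decision map values item $1$ at $1$, and items $2$ and $3$ at $\theta$, where $\Prob[\theta\le t]=\rho/(1-t)$ for $0\le t\le1-\rho$. At prices $(1,0,0)$, sellers $2$ and $3$ cannot earn anything. Seller $1$ sells at price $y$ only if $\theta\le1-y$, so it cannot improve on its revenue of $\rho$. Thus $R=\rho$, $\CS=\E\,\theta=1-\rho+\rho\ln\rho$ and $\Pi=1$. For $\rho=1/e$ we get $W=1-1/e$.
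\end{example}

\section{Extensions of the basic model}

\subsection{Private costs}\label{sec:costs}

Suppose that selling item $j$ costs its owner $c_j\ge0$. Each seller privately learns its cost vector $c_k$, and these vectors are independent of each other and of $v$. Now $R$ denotes expected total profit, and $W=R+\CS$ is the expected gain from trade. Let $\Pi$ be the best expected profit of a monopolist who sees all of $c$ and posts prices $q(c)\ge c$. For gross substitutes this restriction loses nothing, because raising a price to cost keeps the other items in demand.

\begin{theorem}
In a gross substitutes game with independent private costs, every Bayes--Nash equilibrium satisfies \eqref{eq:gs}. In particular $W\ge(1-1/e)\Pi$.
\end{theorem}

\begin{proof}
Fix a pricing rule $q(\cdot)$, and let $d^\gamma(c)=c+\gamma(q(c)-c)$. Seller $k$ can sample the other sellers' costs from the prior, combine them with its own, and post its part of $d^\gamma$. Since $p_{-k}$ is independent of $c_k$, this earns the same as having costs $c'_k$ and posting $d^\gamma_k(c')$, where $c'$ is a cost profile independent of $(v,p)$. The expected profit is at most $R_k$.

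As in Lemma~\ref{lem:scale}, the derivative of $U(d^\gamma_k(c'),p_{-k})$ in $\gamma$ is $-1/\gamma$ times that profit. Apply Lemma~\ref{lem:gs} to $d^\alpha(c')\le q(c')$. The left side has expectation at most $R\ln(1/\alpha)$. On the right side, $U(d^\alpha(c'))-U(q(c'))$ is at least $1-\alpha$ times the monopolist's profit from any set demanded at $q(c')$.
\end{proof}

\subsection{Monopolists who sell bundles and lotteries}

A \emph{buy-many mechanism} is a menu of priced lotteries over bundles. The buyer may purchase from it repeatedly and adaptively, and she keeps the union of what she receives. Item prices, a price for the grand bundle and subadditive bundle prices are special cases. Let $\Pi^+\ge\Pi$ be the supremum revenue of such mechanisms.

\begin{lemma}[\cite{CTT}]\label{lem:buymany}
For every buy-many mechanism there is a price vector $q$ such that each buyer type pays at most $2\big(U(q/2n)-U(q)\big)$ in expectation.
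\end{lemma}

\begin{proof}
Let $q_j$ be the infimum expected cost of obtaining item $j$ with certainty. Suppose the buyer's optimal strategy costs $x$ in expectation and yields a random set $Z$. She could instead obtain items one by one, so $\E\,v(Z)-x\ge U(q)$. Repeating her strategy until $j$ arrives shows that $q_j\Prob[j\in Z]\le x$, so $\E\,q(Z)\le nx$. Hence $U(q/2n)\ge\E\,v(Z)-x/2\ge U(q)+x/2$.
\end{proof}

\begin{corollary}
In a submodular game, every correlated equilibrium has $W=\Omega(\Pi^+/\log n)$.
\end{corollary}

\begin{proof}
Use \eqref{eq:main} with $t=\lceil\log_22n\rceil$ and $r\le n$.
\end{proof}

Item prices can be a logarithmic factor worse than buy-many mechanisms \cite{CTT}, and competition can cost another logarithmic factor. The corollary shows that these losses add and do not multiply. It is tight by Theorem~\ref{thm:lower}.

For subadditive valuations over independent items, Rubinstein and Weinberg \cite{RW} proved that item pricing or grand bundle pricing earns a constant fraction of the revenue of the optimal mechanism. So for submodular valuations over independent items, $W$ is an $\Omega(1/\log n)$ fraction of the optimal revenue. Without independence no such bound is possible, by Example~\ref{ex:monopoly} and the unbounded gap between lotteries and item prices \cite{BCKW}.

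\subsection{The Price of Anarchy}

Theorems~\ref{thm:main} and~\ref{thm:gs} bound the Price of Anarchy by $O(\log r)\cdot\OPT/\Pi$ for submodular buyers, and by $\frac e{e-1}\cdot\OPT/\Pi$ for gross substitutes. If only the range of the values is known, a direct argument gives the exact leading term.

\begin{theorem}
Consider submodular games in which $1\le v(N)\le H$ for every type. In every coarse correlated equilibrium, $\rho=\OPT/W$ satisfies $\rho\le2+\ln(nH\rho)$, and so $\rho\le(1+o(1))\ln(nH)$ as $nH\to\infty$. Conversely, for every $\epsilon>0$ there is such a game, with additive valuations and one item per seller, whose unique equilibrium under a maximal decision map has $\rho\ge\ln(nH)-\epsilon$.
\end{theorem}

\begin{proof}
Let $S=X(p)$, and let $n_k(z)$ be the number of items that seller $k$ sells after changing all its prices to $z$. The buyer's utility has derivative $-n_k(z)$ for almost every $z$. It is at least $U(p)+v(N_k\mid S)$ at $z=0$, and at most $U(p)$ at $z=H$. So $v(N_k\mid S)\le\int_0^Hn_k(z)\,dz$. The equilibrium condition gives $\E\sum_kn_k(z)\le\min\{n,R/z\}$. By submodularity,
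\[
\OPT-W\le\int_0^H\min\{n,R/z\}\,dz=R\Big(1+\ln\frac{nH}R\Big)\le W\Big(1+\ln\frac{nH}W\Big),
\]
where the last step uses $R\le W\le nH$. Since $W\ge1/\rho$, the upper bound follows.

For the lower bound, a type of weight $1/t$, for each $t=2,\dots,n$, values a uniformly random set of $t$ items at $1/t$ each. A type of weight $1$ values one uniformly random item at $\theta\in[1,H]$, where $\Prob[\theta\ge y]=1/y$. No price earns a seller more than $1/n$, and the price $H$ earns exactly this. At those prices $W=1$, while $\OPT=\sum_{t=1}^n1/t+\ln H\ge\ln(nH)$. A small extra weight on $\theta=H$ makes the price $H$ strictly dominant.
\end{proof}

\subsection{XOS and subadditive valuations}

\begin{theorem}
In a subadditive game, every coarse correlated equilibrium satisfies $\Pi\le2nW$. There are XOS games with one item per seller in which some pure equilibrium has $W=O(\Pi/n)$. There are also such games in which, under any maximal decision map, every mixed Nash equilibrium has $W=O(\Pi\log n/n)$.
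\end{theorem}

\begin{proof}
If $j\in S^*$, then $q_j\le v(\{j\})$. If its owner offers only $j$, at price $q_j/2$, the item is then sold unless $U(p)\ge q_j/2$. So $q_j\Prob[j\in S^*]\le2R+2\CS$, and we sum over $j$.

For the second claim, let the value of $S$ be the larger of $\one\{S\cap\{1,2\}\ne\emptyset\}$ and $|S\setminus\{1,2\}|$. It is an equilibrium for items $1$ and $2$ to be free and for the others to be withheld. Here $W=1$ and $\Pi\ge n-2$.

For the third claim, the items are $0,\dots,n-1$. Let $K=2\ln n$. With total weight $1$, the buyer has valuation
\[
\max\big\{\theta\cdot\one\{0\in S\},\ |S\setminus\{0\}|\big\},
\]
where $\theta\in[0,K]$ has distribution function $G(t)=e^{(t-K)/2}$. A further type of weight $2K$ values item $0$ at $1$ and nothing else. Pricing items $1,\dots,n-1$ at $1$ and withholding item $0$ shows that $\Pi\ge n-1$.

Seller $0$ earns at least $2K$ at price $1$, and at most $K$ at higher prices. So $p_0\le1$ almost surely. A seller $i\ge1$ with price $p_i<1$ earns
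\[
p_i\cdot\E\,G\Big(p_0+\sum_{l\ge1}\max\{1-p_l,0\}\Big).
\]
Since $\ln G$ is $\frac12$-Lipschitz on $[0,\infty)$, this is strictly increasing in $p_i$ on $[0,1)$. So $p_i\ge1$ almost surely, and a buyer with $\theta>1$ takes only item $0$. Hence $W\le nG(1)+3K=O(\log n)$.
\end{proof}

\appendix
\section{Proof of Existence of Mixed Equilibria}

We use the following consequence of the results of Reny \cite{Reny} and Monteiro and Page \cite{MP}. A game with compact metric strategy spaces and bounded Borel payoffs $\bar u_k$ has a mixed Nash equilibrium if two conditions hold:
\begin{itemize}
\item[(i)] the sum of the payoffs is upper semicontinuous;
\item[(ii)] for each player $k$, strategy $p_k$ and $\epsilon>0$ there is a strategy $p'_k$ such that every $p_{-k}$ has a neighborhood on which $\bar u_k(p'_k,\cdot)\ge\bar u_k(p_k,p_{-k})-\epsilon$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
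Let the buyer choose a most expensive demanded set, breaking remaining ties by largest size and then lexicographically. This map is maximal. If all values are at most $M$, then all prices above $M$ are equivalent, so we may restrict prices to $[0,M+1]$. Let $\bar u_k=\E_v\,u_k$.

For each $v$ the demand correspondence has a closed graph. So the total payment $\max_{S\in D(v;p)}p(S)$ is upper semicontinuous in $p$, and it is at most $M$. Fatou's lemma gives (i).

For (ii), take $p'_k=(1-\eta)p_k$ with $0<\eta<1$, and let $\|p'_{-k}-p_{-k}\|_1\le\eta^2$. Let $S=X_v(p)$ and $S'=X_v(p')$. Adding the inequalities that express the optimality of $S$ at $p$ and of $S'$ at $p'$ gives
\[
\eta\,p(S'\cap N_k)\ge\eta\,p(S\cap N_k)-\eta^2 .
\]
Hence $u_k(p')\ge(1-\eta)(u_k(p)-\eta)\ge u_k(p)-\eta(M+1)$ for every $v$. Choosing $\eta\le\epsilon/(M+1)$ proves (ii).
\end{proof}

\end{document}
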